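\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccot}{arccot}

\title{Young tableaux with periodic walls:\\ A closed form and the classification of\\ D-algebraic generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

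\begin{document}
\maketitle

\begin{abstract}
Banderier and Wallner conjectured that two families of Young tableaux with periodic walls, Z2 and Z3, have D-algebraic exponential generating functions. Liu, Liu, and Xin disproved this for the divergent series whose variable marks blocks. The usual exponential generating functions, whose variable marks cells, remained undecided. We prove that these two entire functions are differentially transcendental, and even differentially algebraically independent. We then settle the question for every normalization of the counts by a hypergeometric sequence of rational numbers. Up to trivial changes, exactly one of the resulting series is D-algebraic. It is the exponential generating function of Z2 by columns, which we find in closed form.
\end{abstract}

\noindent{\small\emph{2020 Mathematics subject classification}: Primary 05A15; Secondary 05A16, 12H05, 34M15.}

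\noindent{\small\emph{Keywords}: Young tableaux with walls; Differential transcendence; D-algebraic; Gevrey series; Kepler's equation.}

\section{Introduction}

A \emph{Young tableau with walls} is a filling of a Young diagram by $1,2,\ldots$ that increases along rows and columns, except that no condition is imposed across certain marked edges. These objects go back to Banderier, Marchal, and Wallner~\cite{BMW}, and they were recently used to count tree-child networks~\cite{Lin}. Banderier and Wallner~\cite{BW} studied the tableaux obtained by repeating a $2\times2$ block with a fixed pattern of walls. They enumerated all but two of the $32$ models.

The two remaining models are called Z2 and Z3. With $n$ blocks, each has a bottom row $x_1<\cdots<x_{2n}$ and a top row $y_1,\ldots,y_{2n}$. The other conditions are
\[
\text{Z2}:\quad y_{2j-1}<y_{2j},\quad x_{2j}<y_{2j};
\qquad\qquad
\text{Z3}:\quad x_{2j-1}<y_{2j-1},\quad y_{2j}<y_{2j+1},
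\]
for all $j$ for which these cells exist. Let $a_n$ and $b_n$ be the respective numbers of tableaux. For $n\ge0$, these sequences begin $1,3,119,13761$ and $1,8,416,56136$.

A series $f(z)$ is \emph{D-algebraic} if some nonzero polynomial in $z,f,f',\ldots,f^{(r)}$ vanishes, and \emph{differentially transcendental} otherwise. It is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. Two series are \emph{differentially algebraically independent} if they and all their derivatives are algebraically independent over $\C(z)$.

\begin{conjecture}[Banderier and Wallner~\cite{BW}]\label{conj}
The exponential generating functions of \textup{Z2} and \textup{Z3} are D-algebraic but not D-finite.
\end{conjecture}

A tableau with $n$ blocks has $2n$ columns and $4n$ cells, so the conjecture depends on what the variable marks. Liu, Liu, and Xin~\cite[Theorem~1.3]{LLX} proved that the block series $\sum a_nz^n/n!$ and $\sum b_nz^n/n!$ are differentially transcendental. Their proof rests on the divergence of these series. Since the labels are carried by the cells, the usual exponential generating functions are $A(t^4)$ and $B(t^4)$, where
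\[
A(z)=\sum_{n\ge0}\frac{a_n}{(4n)!}z^n,\qquad B(z)=\sum_{n\ge0}\frac{b_n}{(4n)!}z^n.
\]
These functions are entire. It is shown in \cite[Theorem~1.2]{LLX} that they are not D-finite, which agrees with Conjecture~\ref{conj}. Our first result disproves the conjecture for them.

\begin{theorem}\label{thm:cells}
The functions $A(z)$ and $B(z)$ are differentially algebraically independent. In particular, neither is D-algebraic.
\end{theorem}

In contrast, the conjecture is true for Z2 when the variable marks columns.

\begin{theorem}\label{thm:columns}
Let $\theta=\sqrt2\,t+\cdots$ be the power series defined by $\sqrt2\,t=1/(\theta+\cot\theta)$. Then
\[
\sum_{n\ge0}a_n\frac{t^{2n}}{(2n)!}=\frac{\sqrt{\cos\theta+\theta\sin\theta}}{\cos\theta}.
\]
This series satisfies an algebraic differential equation of order one, and it is not D-finite.
\end{theorem}

This is the only exception. By a \emph{normalization} we mean a sequence $(h_n)$ of nonzero rational numbers such that $h_{n+1}/h_n$ is a rational function of $n$ for large $n$. Every ratio of products of factorials $(kn+l)!$ is a normalization.

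\begin{theorem}\label{thm:all}
Let $(h_n)$ be a normalization.
\begin{enumerate}
\item The series $\sum h_na_nz^n$ is D-algebraic if and only if $h_n=c^nR(n)/(2n)!$ for all large $n$, with $c\in\Q$ and $R\in\Q(n)$.
\item The series $\sum h_nb_nz^n$ is differentially transcendental.
\end{enumerate}
\end{theorem}

In particular, $\sum a_nz^n/n!^k$ and $\sum b_nz^n/n!^k$ are differentially transcendental for every integer $k$. The case $k=0$ concerns the ordinary generating functions, and $k=1$ is the result of~\cite{LLX}. We also obtain complete asymptotic expansions of $a_n$ and $b_n$, which refine the growth rates found there.

Section~\ref{sec:counts} gives counting formulas and proves Theorem~\ref{thm:columns}. Section~\ref{sec:asym} derives the asymptotic expansions, and Section~\ref{sec:criteria} collects criteria for differential transcendence. Section~\ref{sec:cells} treats the divergent and entire series and proves Theorem~\ref{thm:cells}. Section~\ref{sec:finite} treats the series with a finite positive radius of convergence and completes the proof of Theorem~\ref{thm:all}.

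\section{Two counting formulas}\label{sec:counts}

We start from \cite[Proposition~2.2]{LLX}, which is obtained by integrating over the order polytopes. Put $z=8\lambda^2$, and let $S=x+O(x^2)$ and $V=O(x^2)$ be the solutions of
\begin{equation}\label{eq:ode}
S_{xx}=4\lambda^2(1-x^2)S,\qquad V_{xx}=4\lambda^2(1-x^2)V+8\lambda^2(1-x).
\end{equation}
That proposition states that $A(8\lambda^2)=S_x|_{x=1}$ and $B(8\lambda^2)=1+V|_{x=1}$. The coefficient of $\lambda^N$ in $S$ or $V$ is a polynomial divisible by $x^N$.

For large $u$, let $\theta\sim1/u$ be the solution of $\theta+\cot\theta=u$. Define
\[
y_A(u)=\frac{\sin^{1/2}\theta}{\cos\theta},\qquad y_S(u)=\frac{\sin^{3/2}\theta}{\cos^2\theta},\qquad
\beta_0(\phi)=\frac1{\sin^{1/2}\phi\,\cos\phi},\qquad\beta_1(\phi)=\frac1{\cos^{3/2}\phi},
\]
and, for $j=0,1$,
\[
G_j(u)=\int_0^{\arccot u}y_S(u+\phi)\beta_j(\phi)\dd\phi=\sum_{n\ge1}G_{j,n}u^{-2n-j/2}.
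\]

\begin{proposition}\label{prop:counts}
We have
\[
y_A(u)=\sum_{n\ge0}\frac{a_n}{2^n(2n)!}u^{-2n-1/2},\qquad
\frac{8^nb_n}{(4n)!}=\frac{2G_{0,n}}{\Gamma(2n)}-\frac{\sqrt\pi\,G_{1,n}}{\Gamma(2n+\frac12)}\quad(n\ge1).
\]
\end{proposition}

\begin{proof}
We use a formal version of Laplace's classical method for Kummer's equation; compare \cite[\S13.4]{DLMF}. For $y=\sum y_{m,N}x^{2m}\lambda^N$ with $2m\in\Z_{\ge0}$, put $\tilde y=\sum y_{m,N}\Gamma(m+1)p^{-m-1}\lambda^N$. If $y$ vanishes at $x=0$, then the transforms of $y_{xx}$, $x^2y$ and $y_x/x$ are $-(4p^2\partial_p+6p)\tilde y$, $-\partial_p\tilde y$ and $2p\tilde y$. Substitute $p=\lambda t$ and $t=\cot\theta$. Then \eqref{eq:ode} becomes
\[
\tilde S_\theta=(\lambda+\tfrac32\cot\theta)\tilde S,\qquad
\tilde V_\theta=(\lambda+\tfrac32\cot\theta)\tilde V+2\tan\theta-\sqrt\pi\,\lambda^{-1/2}\tan^{3/2}\theta .
\]
The lowest terms in $\theta$ determine the solutions:
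\[
\tilde S=\frac{\sqrt\pi}2\lambda^{-3/2}\sin^{3/2}\theta\,\ee^{\lambda\theta},\qquad
\tilde V=2U_0-\sqrt\pi\,\lambda^{-1/2}U_1,\qquad
U_j=\sin^{3/2}\theta\int_0^\theta\ee^{\lambda(\theta-\phi)}\beta_j(\phi)\dd\phi.
\]
The two terms of $\tilde V$ come from the even and odd parts of $V$ in $x$.

Let $\Omega$ be the linear map sending $\lambda^kg(t)$ to $(-\mathrm d/\mathrm du)^kg(u)$ for integers $k\ge0$. If $\lambda^\delta\tilde y$, written in $t$ and $\lambda$, involves only such powers of $\lambda$, then a check on monomials gives
\begin{equation}\label{eq:Omega}
\Omega(\lambda^\delta\tilde y)=\sum_N\Gamma(N+\delta)u^{-N-\delta}\,[\lambda^N]y|_{x=1}.
\end{equation}
For $h(t)=O(1/t)$, Lagrange's inversion formula says that $\Omega(g\,\ee^{\lambda h})=g(t)/(1+h'(t))$, where $t+h(t)=u$. Note that $1+\mathrm d\theta/\mathrm dt=\cos^2\theta$.

Take $y=S_x/x$ and $\delta=1/2$. Then $\lambda^{1/2}\tilde y=\sqrt\pi\,t\sin^{3/2}\theta\,\ee^{\lambda\theta}$, whose image is $\sqrt\pi\,y_A(u)$. The first formula follows from \eqref{eq:Omega} and
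\begin{equation}\label{eq:dup}
\Gamma(2n+\tfrac12)=\sqrt\pi\,\frac{(4n)!}{16^n(2n)!}.
\end{equation}
In $U_j$, put $\phi=v\theta$ and apply Lagrange's formula with $h=(1-v)\theta$ for each $v\in[0,1]$. For fixed $u$, we have $t+\theta=u+\phi$ and
\[
\frac{\theta\dd v}{1+(1-v)\,\mathrm d\theta/\mathrm dt}=\mathrm dt=\frac{\mathrm d\phi}{\cos^2\theta}.
\]
At $v=1$ we have $\phi=\arccot u$. Hence $\Omega(U_j)=G_j$. Applying \eqref{eq:Omega} to the two parts of $V$, with $\delta=0$ and $\delta=1/2$, gives the second formula.
\end{proof}

For example, $(G_{0,1},G_{1,1})=(2,1)$ and $(G_{0,2},G_{1,2})=(\frac{12}5,\frac{11}{12})$, which give $b_1=8$ and $b_2=416$.

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
The series equals $u^{1/2}y_A(u)$ at $u=1/(\sqrt2\,t)$, which is the stated closed form. Write $y=y_A$ and $T=\tan\theta$. Since $\mathrm d\theta/\mathrm du=-T^2$, we have $y^4=T^2+T^4$ and $2y'/y=-T(1+2T^2)$. Eliminating $T$ gives
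\[
16y'^4+4y^2(1+4y^4)y'^2=y^8(1+4y^4)^2.
\]
If the series were D-finite, then $(a_n)$ would be P-recursive, contrary to \cite[Theorem~1.2]{LLX}.
\end{proof}

\section{Asymptotic expansions}\label{sec:asym}

Throughout the paper, $\rho=\pi/2$. We locate the singularities of $y_A$ and $G_j$, and then read off the asymptotics of their coefficients.

\subsection{Analytic continuation}

\begin{lemma}\label{lem:cont}
Every local inverse of $\theta\mapsto\theta+\cot\theta$ continues along every path avoiding $\rho+\pi\Z$. The functions $u^{1/2}y_A$ and $u^{3/2}y_S$ are even and holomorphic outside $[-\rho,\rho]$. The functions $u^{j/2}G_j$ are even and holomorphic on $\{|u|>\sqrt2\}\setminus[-\rho,\rho]$.
\end{lemma}

\begin{proof}
The critical values form the set $\rho+\pi\Z$. The cotangent is bounded outside the unit discs centered on $\pi\Z$. Hence every component of $\{|\theta+\cot\theta|\le M\}$ is bounded, and paths avoiding the critical values can be lifted. The branch $\theta\sim1/u$ thus extends to the upper and lower half-planes. It also extends along $\pm(\rho,\infty)$, where $\pm\theta\in(0,\rho)$. The functions $u\sin\theta$ and $\cos\theta$ are even and have no zero on the simply connected complement of $[-\rho,\rho]$ in the sphere. This proves the second assertion.

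In $G_j$, integrate along $\phi=\arctan(v/u)$, $0\le v\le1$. For $|u|>\sqrt2$ we have $|\phi|<1$. For nonreal $u$ we also have $|\Im\phi|\le|\Im u|/(|u|^2-1)<|\Im u|$. For real $u$, the sign of $\phi$ is that of $u$. Thus $u+\phi$ avoids $[-\rho,\rho]$ whenever $u$ does.
\end{proof}

Near $u=\rho$, put $u=\rho+\xi$ and $\theta=\rho-\tau$. Then $\xi=\tan\tau-\tau$, so $\tau$ is an odd power series in $(3\xi)^{1/3}$ with rational coefficients. Also $y_A=\cos^{1/2}\tau/\sin\tau$ and $y_S=\cos^{3/2}\tau/\sin^2\tau$. Sorting the exponents, we get
\begin{equation}\label{eq:local}
y_A=3^{-1/3}Y_A+3^{1/3}Y_A^*+\text{holomorphic},\qquad
y_S=3^{-2/3}Y_S+3^{2/3}Y_S^*+\text{holomorphic}.
\end{equation}
Here $\xi^{1/3}Y_A$, $\xi^{-1/3}Y_A^*$, $\xi^{2/3}Y_S$ and $\xi^{-2/3}Y_S^*$ belong to $\Q[[\xi^2]]$, and the first and third have constant term $1$. Each $Y$ or $Y^*$ is a linear combination of the three local branches of the corresponding $y$. By Lemma~\ref{lem:cont}, each of these four power series has radius of convergence in $\{\pi,2\pi,\ldots,\infty\}$.

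\subsection{A periodic component}

For $W=\xi^r\sum W_j\xi^{2j}$, write $W^\circ=\zeta^r\sum(-1)^jW_j\zeta^{2j}$. Up to a constant factor, this is the substitution $\xi=-\ii\zeta$. The series $K$ below is an analogue of the Bessel series that solves Kepler's equation~\cite[Chapter~17]{Watson}.

\begin{lemma}\label{lem:periodic}
Let $Y$ be $Y_A$ or $Y_S$. On the half-plane $\Re\zeta>0$ we have $Y^\circ=C(K+Q)$, where $C\ne0$, the functions $K$ and $Q$ are holomorphic and $O(|\zeta|^{-2/3})$ at $0$, and the following hold.
\begin{enumerate}
\item $K(\zeta)=\sum_mk_m\ee^{-m\zeta/2}$, summed over $m=1,5,9,\ldots$. Each $k_m$ is a nonzero rational multiple of $\sqrt2\,\ee^{-m/2}$. Moreover, $K$ is unbounded near $0$.
\item For large $|\zeta|$, the function $Q$ is the sum of a convergent series in $\zeta^{-1/2}\C[[1/\zeta]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\tau$ by $\ii\tau$ gives $\zeta=\tau-\tanh\tau$. Up to constants, $y_A$ and $y_S$ become $\cosh^{1/2}\tau/\sinh\tau$ and $\cosh^{3/2}\tau/\sinh^2\tau$. Call the relevant function $g(\tau)$. The three roots $\tau_0\sim(3\zeta)^{1/3}$ and $\tau_\pm\sim\ee^{\pm2\pi\ii/3}(3\zeta)^{1/3}$ extend to the half-plane by Lemma~\ref{lem:cont}. The function $Y^\circ$ is a combination of $g(\tau_0)$ and $g(\tau_\pm)$ with nonzero coefficients. Put $K=g(\tau_0)$, and let $Q$ collect the other two terms.

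On the negative imaginary axis, $\tau_+$ runs through the segment from $0$ to the simple pole $\ii\rho$. Hence, for large $|\zeta|$, it is the local inverse at this pole. The same holds for $\tau_-$ and $-\ii\rho$, by conjugation. This proves (ii).

For $\zeta>0$, the root $\tau_0$ is positive and tends to infinity with $\zeta$. With $q=\ee^{-2\tau_0}$, we have $\ee^{-2\zeta}=\ee^2q\,\ee^{-4q/(1+q)}$. Thus $\ee^{\zeta/2}K$ is a convergent power series in $\ee^{-2\zeta}$ for large $\Re\zeta$. It is therefore $\pi\ii$-periodic, and the series converges on the whole half-plane. Next, $K\dd\zeta=\sqrt2\,q^{1/4}R(q)\dd\tau_0$, where $R=(1-q)(1+q)^{-3/2}$ for $Y_A$ and $R=(1+q)^{-1/2}$ for $Y_S$. Integration over a period gives
\[
k_m=\sqrt2\,\ee^{-m/2}\,[q^l]\,R(q)\,\ee^{mq/(1+q)}\qquad(m=4l+1).
\]
For odd $d$ and $m$, and any $l\ge0$,
\[
[q^l](1+q)^{-d/2}\ee^{mq/(1+q)}=\sum_{i=0}^l\frac{m^i}{i!}\binom{-d/2-i}{l-i}.
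\]
The $i$th term has $2$-adic valuation $i+v_2\binom li-l-v_2(l!)$, which is smallest only at $i=0$. So the sum has valuation $-l-v_2(l!)$. This is strictly decreasing in $l$, and hence $k_m\ne0$ for both choices of $R$.
\end{proof}

\subsection{Expansions of the counts}

Let $(W_1*W_2)(\xi)=\int_0^\xi W_1(\xi-\phi)W_2(\phi)\dd\phi$. The formal Laplace transform $\LL(\xi^r)=\Gamma(r+1)\lambda^{-r-1}$ turns $*$ into multiplication. Define $\psi_a,\psi_b\in1+x\Q[[x]]$ by
\begin{equation}\label{eq:psi}
\begin{aligned}
\LL Y_A&=\Gamma(\tfrac23)\,\lambda^{-2/3}\psi_a(1/\lambda),\\
\LL(Y_S*\beta_0)-\tfrac{\sqrt\pi}2\lambda^{-1/2}\LL(Y_S*\beta_1)&=\sqrt\pi\,\Gamma(\tfrac13)\,\lambda^{-5/6}\psi_b(1/\lambda).
\end{aligned}
\end{equation}
The two terms in the second line give the even and odd parts of $\psi_b$. Define $\psi_a^*,\psi_b^*\in\Q[[x]]$ in the same way from $Y_A^*,Y_S^*$, with the factors $\Gamma(\frac43)\lambda^{-4/3}$ and $\sqrt\pi\,\Gamma(\frac53)\lambda^{-13/6}$.

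From now on, $w$ stands for $a$ or $b$. We write $\psi_w=\sum\gamma_jx^j$ and $\psi_w^*=\sum\gamma_j^*x^j$. We put $(\nu,\nu^*)=(\frac16,\frac56)$ for $w=a$ and $(\nu,\nu^*)=(-\frac16,\frac76)$ for $w=b$. In both cases, $\nu^*-\nu$ is positive and not an integer.

\begin{proposition}\label{prop:asym}
As $n\to\infty$, there is a complete asymptotic expansion
\begin{equation}\label{eq:asym}
\frac{8^nw_n}{(4n)!}\sim C_w\left(\sum_{j\ge0}\frac{\gamma_j\,\rho^{2n+\nu+j}}{\Gamma(2n+\nu+j+1)}
+c_w\sum_{j\ge0}\frac{\gamma_j^*\,\rho^{2n+\nu^*+j}}{\Gamma(2n+\nu^*+j+1)}\right),
\end{equation}
where
\[
C_a=\frac{3^{1/6}\Gamma(\frac23)}{\sqrt\pi},\qquad C_b=\frac{2\,\Gamma(\frac13)}{3^{1/6}\sqrt\pi},\qquad
c_a=-\frac{3^{2/3}\Gamma(\frac43)}{\Gamma(\frac23)},\qquad c_b=-\frac{3^{4/3}\Gamma(\frac53)}{\Gamma(\frac13)}.
\]
\end{proposition}

\begin{proof}
Let $g$ be $y_A$, $G_0$ or $G_1$, and put
\[
\Delta g(\xi)=\frac{g(\rho-\xi-\ii0)-g(\rho-\xi+\ii0)}{2\pi\ii}\qquad(\xi>0\text{ small}).
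\]
The term $(u-\rho)^r$ has jump $-\pi^{-1}\sin(\pi r)\xi^r$. So \eqref{eq:local} gives
\[
\Delta y_A=\frac{\sqrt3}{2\pi}\bigl(3^{-1/3}Y_A-3^{1/3}Y_A^*\bigr),\qquad
\Delta y_S=\frac{\sqrt3}{2\pi}\bigl(3^{-2/3}Y_S-3^{2/3}Y_S^*\bigr).
\]
Near $\rho$, the function $G_j$ differs from $\int_0^{\arccot\rho}y_S(u+\phi)\beta_j(\phi)\dd\phi$ by a holomorphic function. Hence $\Delta G_j=\Delta y_S*\beta_j$, and $G_j=O(|u-\rho|^{-2/3})$.

Let $g_N$ be the coefficient of $u^{-N}$ in $g$, and write $\Delta g=\sum W_r\xi^r$. By Lemma~\ref{lem:cont}, Cauchy's integral for $g_N$ can be moved to a circle of radius $\rho-\delta>\sqrt2$ together with two slits. By parity, the slits contribute equally. Comparison with Beta integrals then gives
\[
g_N=2\int_0^\delta(\rho-\xi)^{N-1}\Delta g(\xi)\dd\xi+O\bigl((\rho-\delta)^N\bigr),\qquad
\frac{g_N}{\Gamma(N)}\sim2\sum_r\frac{W_r\Gamma(r+1)\,\rho^{N+r}}{\Gamma(N+r+1)}.
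\]
Insert this into Proposition~\ref{prop:counts}, and use \eqref{eq:dup} and \eqref{eq:psi}.
\end{proof}

For $s>0$, the \emph{$s$-type} of $\sum c_nx^n$ is $\limsup(|c_n|/n!^s)^{1/n}$. Since $j!\,(n-j)!\le n!$, the series of $s$-type at most $T$ form a ring. This ring is stable under $\vartheta=x\,\mathrm d/\mathrm dx$.

\begin{lemma}\label{lem:types}
The $1$-type of $\psi_a$ is $1/(k\pi)$ for some integer $k\ge1$, and that of $\psi_b$ is $2/\pi$. The $1$-types of $\psi_a^*$ and $\psi_b^*$ are at most $1/\pi$ and $2/\pi$, respectively.
\end{lemma}

\begin{proof}
The $1$-type of a formal Laplace transform is the reciprocal of the radius of convergence of the original series. The series of $\beta_0$ and $\beta_1$ have radius $\rho$, so the upper bounds follow from the remarks after \eqref{eq:local}. In Lemma~\ref{lem:periodic}, $K$ is unbounded near every point of $4\pi\ii\Z$, whereas $Q$ is bounded for large $|\zeta|$. Thus $Y_A$ has finite radius, which must be a multiple of $\pi$. Finally, $Y_S\sim\xi^{-2/3}$ at $0$ and $\beta_0$ has a simple pole at $\rho$. Hence $(Y_S*\beta_0)(\xi)\to\infty$ as $\xi\uparrow\rho$, and the even part of $\psi_b$ has type $2/\pi$.
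\end{proof}

\section{Coefficient criteria for differential transcendence}\label{sec:criteria}

We use the following standard facts without further comment.
\begin{enumerate}
\item D-algebraic series form a ring. They are preserved by differentiation, integration, algebraic changes of variable, and multiplication by algebraic functions.
\item If $R\ne0$ is a rational function, then $\sum c_nx^n$ and $\sum_{n\ge n_0}R(n)c_nx^n$ are both D-algebraic or both not. Indeed, $f$ is D-algebraic exactly when $\vartheta f-cf$ is.
\item A differential relation over $\C[x]$ between series with coefficients in a subfield $\K$ yields one over $\K[x]$. To see this, apply a $\K$-linear form $\C\to\K$ to its coefficients.
\item If an element of $\C((x^{1/D}))[\log x]$ is D-algebraic, then so is each of its components in $x^{k/D}\C((x))\log^lx$. These components are recovered by ring operations and the differential automorphisms $x^{1/D}\mapsto\ee^{2\pi\ii/D}x^{1/D}$ and $\log x\mapsto\log x+1$.
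\end{enumerate}

The first criterion extends \cite[Theorem~4.2]{LLX}, which treats $s=1$ and positive rational coefficients with a ratio limit; see also Borinsky~\cite{Borinsky}. The use of the Newton polygon of the linearized equation goes back to Malgrange~\cite{Malgrange}. The last step is in the spirit of Perron's theorem on recurrences~\cite{Pituk}.

\begin{theorem}\label{thm:type}
Let $\K\subset\C$ be a field stable under complex conjugation, and let $f\in\K[[x]]$ have $s$-type $T\in(0,\infty)$. Suppose that $P(f,\vartheta f,\ldots,\vartheta^rf)=0$, where $P$ is a nonzero polynomial whose coefficients lie in $\K[[x]]$ and have $s$-type less than $T$. Then $T$ is algebraic over $\K$.
\end{theorem}

\begin{proof}
Choose $P(Z_0,\ldots,Z_r)$ of minimal total degree. Then the series
\[
H_i=\frac{\partial P}{\partial Z_i}(f,\ldots,\vartheta^rf)=\sum_jH_{i,j}x^j
\]
are not all zero. Let $E$ be the maximum of $i-sj$ over all $H_{i,j}\ne0$, and put
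\[
\chi(X)=\sum_j\chi_jX^j=\sum_{i-sj=E}H_{i,j}X^j.
\]
This is a nonzero polynomial over $\K$. It suffices to show that it has a zero of modulus $1/T$. That claim is invariant under scaling $x$, so assume $T=1$. Write $f=\sum n!^su_nx^n$, with $u_n=0$ for $n<0$. Fix $0<\eps<1/2$ with $4\eps^s<1$.

The coefficient of $x^n$ in a monomial of $P(f,\ldots,\vartheta^rf)$ is a sum over compositions $n=n_0+\cdots+n_d$, where $n_0$ refers to the coefficient of $P$. There are polynomially many terms. Choose $T_0<1$ larger than the types of the coefficients of $P$, and let $T_1>1$. Up to a power of $n$, a term with $n_0>(1-\eps)n$ is at most $n!^s(T_0^{1-\eps}T_1^\eps)^n$. If no part exceeds $(1-\eps)n$, then $n_0!\cdots n_d!\le n!\,\ee^{-cn}$ for a fixed $c>0$, and the bound is $n!^s(T_1\ee^{-cs})^n$. For $T_1$ close to $1$, both bounds are exponentially smaller than $n!^s$.

In each remaining term, exactly one factor $\vartheta^if$ has index $n-j$ with $j<\eps n$. Summing over the other indices produces $H_{i,j}$. After division by $n!^sn^E$, we obtain, for some $q\in(1,2)$,
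\[
\sum_{j}e_{n,j}u_{n-j}=O(q^{-n}),\qquad
e_{n,j}=n^{-E}\left(\frac{(n-j)!}{n!}\right)^{s}\sum_iH_{i,j}(n-j)^i\quad(j<\eps n),
\]
with $e_{n,j}=0$ otherwise. For fixed $j$, we have $e_{n,j}\to\chi_j$. Fix $J$ with $sJ>r-E$. Since $H_{i,j}=O(2^jj!^s)$ and $\binom nj\ge(n/j)^j$, for $J<j<\eps n$ we have
\[
2^j|e_{n,j}|\le Cn^{r-E}4^j(j/n)^{sj}\le Cn^{r-E-sJ}j^{sJ}4^j\eps^{s(j-J)}.
\]
Therefore $\sum_j2^j|e_{n,j}-\chi_j|\to0$.

Suppose that $\chi$ has no zero on the unit circle. After decreasing $q$, the Laurent series $1/\chi=\sum_{l\in\Z}g_lX^l$ on that circle satisfies $G=\sum|g_l|q^{|l|}<\infty$. Put
\[
v_n=\sum_j\chi_ju_{n-j},\qquad U_n=\sup_m|u_m|q^{-|n-m|}<\infty.
\]
The estimates above give a constant $C'$ such that $|v_n|\le B_n:=U_n/(2G)+C'q^{-|n|}$ for all $n\in\Z$. Now $B_m\le q^{|n-m|}B_n$ and $u_m=\sum_lg_lv_{m-l}$. Hence $|u_m|\le GB_m$, and then $U_n\le GB_n=U_n/2+GC'q^{-|n|}$. Thus $u_n=O(q^{-n})$, which contradicts $T=1$.
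\end{proof}

The next lemma will remove the normalization from an asymptotic expansion.

\begin{lemma}\label{lem:special}
Let $q_j\in\Q[X]$ have degree at most $j$. If $\sum q_j(\rho)x^j$ is D-algebraic, then so is $\sum([X^j]q_j)\,x^j$.
\end{lemma}

\begin{proof}
Take an equation over $\Q[\rho,x]$. Since $\rho$ is transcendental, it remains valid when $\rho$ is replaced by $1/\eps$ for an indeterminate $\eps$. Now replace $x$ by $\eps x$. We obtain a nonzero equation for $\sum\eps^jq_j(1/\eps)x^j\in\Q[\eps][[x]]$. Scale it so that its coefficients lie in $\Q[\eps,x]$ and are not all divisible by $\eps$. Then set $\eps=0$.
\end{proof}

The last criterion rests on a classical recurrence of Hurwitz~\cite{Hurwitz}.

\begin{lemma}\label{lem:radical}
Let $\alpha\in\Q\setminus\Z$. Suppose that the numbers $r_m$ lie in a finitely generated subfield of $\C$ and are nonzero on a set of positive upper density. Then $\sum_{m\ge1}r_mm^\alpha x^m$ is differentially transcendental.
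\end{lemma}

\begin{proof}
Suppose that this series $\sum c_nx^n$ satisfies an equation $P=0$ over $\C[x]$ of minimal degree. Define $H_{i,j}$ as above, and let $j$ be minimal with some $H_{i,j}\ne0$. For $n>j$, the coefficient of $x^{n+j}$ in the equation is $c_n\sum_iH_{i,j}n^i$ plus a polynomial in $c_0,\ldots,c_{n-1}$ and the coefficients of $P$. Hence the $c_n$ lie in a finitely generated field.

Let $d\ge2$ be the denominator of $\alpha$. The numbers $m^{1/d}$ with $r_m\ne0$ are algebraic and lie in a finitely generated field, so they lie in one number field. Every prime that is unramified in this field divides such an $m$ to an exponent divisible by $d$. Only finitely many primes ramify. Hence there are only $O(X^{1/d})$ such $m\le X$, a contradiction.
\end{proof}

\section{Disproving the Banderier--Wallner conjecture for cells}\label{sec:cells}

Write a normalization as $h_n=\eta_n/(2^n(2n)!)$. By Stirling's formula,
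\begin{equation}\label{eq:eta}
\eta_n\sim C\kappa^nn!^sn^\sigma(1+d_1n^{-1}+d_2n^{-2}+\cdots),\qquad C\ne0.
\end{equation}
Here $s\in\Z$, and the numbers $\kappa\neq0$, $\sigma$, $d_1,d_2,\ldots$ are rational, because they are determined successively by the expansion of $\eta_{n+1}/\eta_n$. By \eqref{eq:dup} and \eqref{eq:asym},
\begin{equation}\label{eq:hw}
h_nw_n\sim C_1(\kappa\rho^2)^nn!^s\Bigl(n^{\sigma-\nu-1/2}\sum_{j\ge0}p_j(\rho)n^{-j}+n^{\sigma-\nu^*-1/2}\sum_{j\ge0}p_j^*n^{-j}\Bigr).
\end{equation}
In this formula $C_1\ne0$, $p_j^*\in\C$, and $p_j\in\Q[X]$ has degree at most $j$ with $[X^j]p_j=2^{-j}\gamma_j$. We put $f(z)=\sum h_nw_nz^n$.

\subsection{Divergent and entire series}

\begin{lemma}\label{lem:entire}
Let $m,D$ be positive integers. Suppose that $c_n\sim\sum_\mu r_\mu/\Gamma(mn+\mu+1)$, where $\mu$ increases through $\frac1D\Z$. Associate with $g=\sum c_n\lambda^{mn}$ the formal series $\hat g=\sum r_\mu\lambda^{-\mu}$. If finitely many such functions $g$ satisfy a nontrivial algebraic differential relation over $\C(\lambda)$, then so do the series $\hat g$.
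\end{lemma}

\begin{proof}
As $\lambda\to+\infty$, the Mittag-Leffler sum $\sum_n\lambda^{mn+\mu}/\Gamma(mn+\mu+1)$ equals $\ee^\lambda/m$ up to an exponentially smaller error. Apply this to finitely many terms of the expansion and to a bound for the remainder. We get $m\ee^{-\lambda}g\sim\hat g$. The same argument applies to the termwise derivatives of $g$, so the expansion can be differentiated.

In a polynomial relation, the homogeneous part of top degree $d$ carries the factor $\ee^{d\lambda}$, and the other parts are exponentially smaller. Hence this part vanishes when each $g^{(i)}$ is replaced by $(1+\mathrm d/\mathrm d\lambda)^i\hat g$. This substitution is triangular, so the resulting relation is nontrivial.
\end{proof}

\begin{proposition}\label{prop:nonzero}
The series $\psi_a$ and $\psi_b$ are differentially transcendental. If $s\ne0$, then so is $f$.
\end{proposition}

\begin{proof}
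The first assertion follows from Lemma~\ref{lem:types}, Theorem~\ref{thm:type} with $\K=\Q$, and the transcendence of $\pi$. If $s>0$, then $f$ has $s$-type $|\kappa|\pi^2/4$ by \eqref{eq:hw}, and the same theorem applies.

Let $s=-m<0$. By Stirling's formula, we can rewrite \eqref{eq:hw} as
\[
h_nw_n\sim C_2\kappa_1^n\Bigl(\sum_j\frac{q_j(\rho)}{\Gamma(mn+\mu+j+1)}+\sum_j\frac{q_j^*}{\Gamma(mn+\mu^*+j+1)}\Bigr),
\]
where $\kappa_1=\kappa\rho^2m^m$, $\mu=\nu-\sigma+m/2$ and $\mu^*-\mu=\nu^*-\nu\notin\Z$. The change of basis is triangular over $\Q$. Hence $q_j\in\Q[X]$ has degree at most $j$, and $[X^j]q_j=(m/2)^j\gamma_j$. Suppose that $f$ is D-algebraic. Apply Lemma~\ref{lem:entire} to $f(\lambda^m/\kappa_1)$ and take the component in $\lambda^{-\mu}\C((1/\lambda))$. Then $\sum q_j(\rho)x^j$ is D-algebraic. By Lemma~\ref{lem:special}, so is $\psi_w(mx/2)$, a contradiction.
\end{proof}

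The normalization $1/(4n)!$ has $s=-2$. Thus $A$ and $B$ are differentially transcendental.

\subsection{Proof of Theorem~\ref{thm:cells}}

Suppose that $A$ and $B$ satisfy a nontrivial relation. Apply Lemma~\ref{lem:entire} to \eqref{eq:asym}, with $\rho\lambda$ as the variable, and put $x=\lambda^{-1/3}$. We obtain a nontrivial relation between
\[
f_a=\psi_a(x^3)+c_ax^2\psi_a^*(x^3)\qquad\text{and}\qquad f_b=\psi_b(x^3)+c_bx^4\psi_b^*(x^3).
\]
Both series have coefficients in $\K=\overline\Q\bigl(\Gamma(\frac13)/\Gamma(\frac23)\bigr)$, so we may take the relation over $\K[x]$. The series $f_a$ is differentially transcendental, because its component $\psi_a(x^3)$ is. The relation is therefore a nonzero differential equation for $f_b$ with coefficients in $\K[x,f_a,\vartheta f_a,\ldots]$.

If $\psi$ has $1$-type $T$, then $\psi(x^3)$ has $\frac13$-type $(T/3)^{1/3}$. By Lemma~\ref{lem:types}, the coefficients of the equation have $\frac13$-type at most $(1/(3\pi))^{1/3}$, while $f_b$ has $\frac13$-type $(2/(3\pi))^{1/3}$. Theorem~\ref{thm:type} shows that $\pi$ is algebraic over $\K$. But $\Gamma(\frac13)/\Gamma(\frac23)=\sqrt3\,\Gamma(\frac13)^2/(2\pi)$, and Chudnovsky~\cite{Chud} proved that $\pi$ and $\Gamma(\frac13)$ are algebraically independent. This contradiction proves the theorem.\qed

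\section{Series with a finite radius of convergence}\label{sec:finite}

It remains to treat $s=0$. Theorem~\ref{thm:columns} shows that a transcendental radius of convergence is no obstruction here. We study the singular part of $f$ instead.

\subsection{Fractional integrals}

For $\alpha>0$, let $I^\alpha W=W*\xi^{\alpha-1}/\Gamma(\alpha)$. Thus $\LL I^\alpha W=\lambda^{-\alpha}\LL W$.

\begin{proposition}\label{prop:frac}
If $\alpha>0$ is rational and not an integer, then $I^\alpha Y_A$, $I^\alpha(Y_S*\beta_0)$ and $I^\alpha(Y_S*\beta_1)$ are differentially transcendental.
\end{proposition}

\begin{proof}
By differentiation, we may assume $0<\alpha<1$. The operation $W\mapsto W^\circ$ commutes with $*$ and $I^\alpha$ and preserves D-algebraicity, so we work on $\Re\zeta>0$. We use the following observation. If $F$ is D-algebraic and $F(\zeta+4\pi\ii N)$ converges locally uniformly as $N\to\infty$, then the limit is D-algebraic. Indeed, it satisfies the equation given by the leading coefficient in $\zeta$ of an equation for $F$.

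\emph{Step 1.} Let $Y^\circ=C(K+Q)$ be as in Lemma~\ref{lem:periodic}, and put $F=I^\alpha Y^\circ$. We claim that
\begin{equation}\label{eq:limit}
F'(\zeta+4\pi\ii N)\longrightarrow C'\sum_mk_mm^{1-\alpha}\ee^{-m\zeta/2},\qquad C'\ne0,
\end{equation}
locally uniformly. For $\Im\zeta>0$, the exponential decay of $K$ gives
\[
\Gamma(\alpha)I^\alpha K(\zeta)=\int_0^\infty K(\phi)(\zeta-\phi)^{\alpha-1}\dd\phi-\int_\zeta^{\zeta+\infty}K(\phi)(\zeta-\phi)^{\alpha-1}\dd\phi.
\]
The first integral and its derivative tend to $0$ as $\Im\zeta\to\infty$. The second equals
\[
\ee^{\ii\pi(\alpha-1)}\Gamma(\alpha)\sum_mk_m(m/2)^{-\alpha}\ee^{-m\zeta/2}.
\]
For $Q$, split the integral at a large real number $R$. The derivative of $\Gamma(\alpha)I^\alpha Q$ is
\[
(\alpha-1)\int_0^RQ(\phi)(\zeta-\phi)^{\alpha-2}\dd\phi+Q(R)(\zeta-R)^{\alpha-1}+\int_R^\zeta Q'(\phi)(\zeta-\phi)^{\alpha-1}\dd\phi.
\]
Since $Q'(\phi)=O(|\phi|^{-3/2})$ at infinity, this is $O(|\zeta|^{\alpha-1})$. This proves \eqref{eq:limit}. The limit is a power series in $\ee^{-\zeta/2}$, and it is differentially transcendental by Lemma~\ref{lem:radical}. This settles the case of $I^\alpha Y_A$.

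\emph{Step 2.} Now take $Y=Y_S$, and let $\beta$ be
\[
\beta_0^\circ=\frac1{\sinh^{1/2}\zeta\,\cosh\zeta}\qquad\text{or}\qquad\beta_1^\circ=\frac1{\cosh^{3/2}\zeta}.
\]
Suppose that $\Phi=F*\beta$ is D-algebraic. We have $\beta\in\ee^{-3\zeta/2}\C[[\ee^{-2\zeta}]]$, so $\beta(\zeta+\ii\pi)=\ii\beta(\zeta)$. For $\Re\zeta>1$, it follows that
\[
\Phi(\zeta+\ii\pi)-\ii\Phi(\zeta)=\int_0^{1+\ii\pi}F(\zeta+\ii\pi-\phi)\beta(\phi)\dd\phi-\ii\int_0^1F(\zeta-\phi)\beta(\phi)\dd\phi.
\]
The right side is a convolution operator with compact support, applied to $F$. It multiplies $\ee^{-r\zeta}$ by an entire function $\Lambda(r)$. For $\Re r<3/2$, a shift of the contour gives
\[
\Lambda(r)=(\ee^{-\ii\pi r}-\ii)J(r),\qquad J(r)=\int_0^\infty\ee^{r\phi}\beta(\phi)\dd\phi.
\]
This continues $J$ meromorphically, and $\Lambda(m/2)=-2\ii J(m/2)$ for $m\equiv1\pmod4$. Differentiate the identity for $\Phi$ and pass to the limit with \eqref{eq:limit}. We find that
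\[
\sum_mk_mJ(m/2)\,m^{1-\alpha}x^m
\]
is D-algebraic. Integration by parts for $\beta_1^\circ$, and a Beta integral for $\beta_0^\circ$, give respectively
\[
(r+\tfrac32)J(r)+(r+\tfrac12)J(r+2)=-2,\qquad
J(r)+J(r+2)=\sqrt{2\pi}\,\frac{\Gamma(-\frac14-\frac r2)}{\Gamma(\frac14-\frac r2)}.
\]
The last quotient vanishes at $r=\frac12,\frac52,\ldots$, and $J(\frac12)>0$. In both cases, the numbers $J(\frac12),J(\frac52),\ldots$ lie in $\Q(J(\frac12))$, and no two consecutive ones vanish. This contradicts Lemma~\ref{lem:radical}.
\end{proof}

\subsection{Reduction to integer exponents}

\begin{proposition}\label{prop:reduce}
If $s=0$ and $f$ is D-algebraic, then $w=a$ and $\sigma\in\Z$.
\end{proposition}

\begin{proof}
Dividing $h_n$ by a power of $n$, we may assume $\sigma\le-1$. Put $\mu=\nu-\sigma-\frac12>0$ and $\mu^*=\nu^*-\sigma-\frac12$. Then \eqref{eq:hw} can be rewritten as
\[
(\kappa\rho^2)^{-n}h_nw_n\sim C_1\Bigl(\sum_jq_j(\rho)\frac{\Gamma(n-\mu-j)}{n!}+\sum_jq_j^*\frac{\Gamma(n-\mu^*-j)}{n!}\Bigr),
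\]
where $q_j\in\Q[X]$ has degree at most $j$ and $[X^j]q_j=2^{-j}\gamma_j$. Put $v=1-z$. Up to a polynomial, $\sum_{n>\mu}\Gamma(n-\mu)z^n/n!$ equals $\Gamma(-\mu)v^\mu$ if $\mu\notin\Z$, and $(-1)^{\mu+1}v^\mu\log v/\mu!$ if $\mu\in\Z$. In both cases, replacing $\mu$ by $\mu+j$ multiplies this term by $(-v)^j/(\mu+1)_j$, where $(\cdot)_j$ is the rising factorial.

A series with coefficients $O(n^{-M-2})$ is of class $C^M$ on $[0,1]$. Hence $f(z/(\kappa\rho^2))$ has a differentiable asymptotic expansion as $v\downarrow0$. It consists of a power series in $v$ and the two families of singular terms, and it satisfies the same differential equation. As $\mu^*-\mu\notin\Z$, the first family is a component of this expansion. So $\sum q_j(\rho)(-v)^j/(\mu+1)_j$ is D-algebraic. By Lemma~\ref{lem:special}, so are
\[
\sum_{j\ge0}\frac{\gamma_j\,\xi^{\mu+j}}{\Gamma(\mu+j+1)}
\]
and its two subseries with $j$ even and $j$ odd. Now use \eqref{eq:psi}. For $w=a$, this series is a nonzero multiple of $I^{-\sigma}Y_A$. For $w=b$, the two subseries are nonzero multiples of $I^{-\sigma-1/2}(Y_S*\beta_0)$ and $I^{-\sigma}(Y_S*\beta_1)$. The numbers $\sigma$ and $\sigma+\frac12$ cannot both be integers. Proposition~\ref{prop:frac} finishes the proof.
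\end{proof}

\subsection{Integer exponents}

Put $M_l=\int_0^\xi\phi^lY_A(\phi)\dd\phi$. Let $\mathcal F_0$ be the differential field generated by $M_0$ over $\C(\xi)$.

\begin{lemma}\label{lem:moments}
The series $M_1,M_2,\ldots$ are algebraically independent over $\mathcal F_0$.
\end{lemma}

\begin{proof}
We pass to the variable $\zeta$ and work with meromorphic functions on half-planes $\Re\zeta>R$. Let $\mathcal P$ be the field of convergent Puiseux series in $1/\zeta$. In the notation of Lemma~\ref{lem:periodic}, put $t=\tanh\tau_0$ and $c=\cosh^{-1/2}\tau_0$. Then
\[
c^4=1-t^2,\qquad t'=\frac{1-t^2}{t^2},\qquad K=\frac ct=-2c'.
\]
So $\mathcal F=\mathcal P(t,c)$ is a differential field. For every polynomial $p$, the primitives of $pQ$ lie in $\mathcal P$, since its exponents are not integers. In particular, $\mathcal F$ contains $\mathcal F_0$.

Ostrowski's theorem~\cite{Ostrowski} states that if primitives of elements of $\mathcal F$ are algebraically dependent over $\mathcal F$, then a nontrivial $\C$-linear combination of them lies in $\mathcal F$. It therefore suffices to show that no nonconstant polynomial $p$ has $\int pK\in\mathcal F$.

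Put $K_j=\sum_mk_m(-m/2)^{-j}\ee^{-m\zeta/2}$, so that $K_1=-2c$. A primitive of $pK$ is $Z_p=\sum_j(-1)^jp^{(j)}K_{j+1}$. Translation by $4\pi\ii$ preserves $\mathcal P$ and fixes $t$, $c$ and all $K_j$. If $Z_p\in\mathcal F$, we can thus take differences until $p$ has degree one. This gives $K_2\in\mathcal F$.

Consequently, a nonzero polynomial over $\mathcal P$ vanishes at $(t,K_2)$. Divide it by a coefficient of maximal growth, translate by $4\pi\ii N$, and let $N\to\infty$. We obtain a nonzero polynomial over $\C$ that vanishes at $(t,K_2)$. But $\mathrm dK_2/\mathrm dt=-2t^2(1-t^2)^{-3/4}$. By Chebyshev's theorem~\cite{Ritt}, the integral of $t^a(1-t^b)^d$ with rational exponents is elementary only if one of $d$, $(a+1)/b$ and $d+(a+1)/b$ is an integer. Here these numbers are $-\frac34$, $\frac32$ and $\frac34$. So $K_2$ is not algebraic in $t$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:integer}
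Let $w=a$, $s=0$ and $\sigma\in\Z$. If $f$ is D-algebraic, then $\kappa^{-n}\eta_n$ is a rational function of $n$ for large $n$.
\end{proposition}

\begin{proof}
We may assume $\kappa=1$ and $\sigma\le-1$. With $N=2n+\frac12$, write $\eta_n\sim C\hat\eta(N)$, where $\hat\eta(N)=\sum_{i\ge1}e_iN^{-i}$ and $e_i\in\Q$. The operator $\mathcal E=-u\,\mathrm d/\mathrm du$ multiplies $u^{-N}$ by $N$. By Proposition~\ref{prop:counts}, the D-algebraic function $u^{-1/2}f(u^{-2})$ differs from $C\sum_{i\le M}e_i\mathcal E^{-i}y_A$ by a function of class $C^M$ on $[\rho,\infty)$. Expand it at $u=\rho+\xi$ and take the component in $\xi^{-1/3}\C((\xi))$. We find that
\[
F=\sum_{i\ge1}e_i\,\mathcal E^{-i}Y_A
\]
is D-algebraic, where $\mathcal E=-(\rho+\xi)\,\mathrm d/\mathrm d\xi$ is now inverted by integrating from $\xi=0$.

Put $\eps=1/\rho$ and $X=\log(1+\eps\xi)$, so that $\mathcal E=-\mathrm d/\mathrm dX$. Let
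\[
H(X)=\sum_{i\ge1}(-1)^ie_i\frac{X^{i-1}}{(i-1)!},\qquad H_l=\binom{-1-\mathrm d/\mathrm dX}{l}H.
\]
Cauchy's formula for repeated integration and Taylor's formula give
\begin{equation}\label{eq:F}
F=\int_0^\xi H\bigl(X-\log(1+\eps\phi)\bigr)\frac{\eps\,Y_A(\phi)}{1+\eps\phi}\dd\phi=\sum_{l\ge0}\eps^{l+1}H_l(X)M_l(\xi).
\end{equation}
We have $F\in\xi^{-1/3}\Q[\eps][[\xi]]$. Take an equation $P(F,F',\ldots,F^{(r)})=0$ over $\Q[\eps,\xi]$ of minimal degree. Since $\rho$ is transcendental, we may regard $\eps$ as an indeterminate. By \eqref{eq:F}, the equation then holds in the differential field $\mathcal G((\eps))$, where $\mathcal G=\mathcal F_0(M_1,M_2,\ldots)$. The constants of this field are $\C((\eps))$.

By Lemma~\ref{lem:moments}, the derivations $\partial/\partial M_l$ of $\mathcal G$ over $\mathcal F_0$ are well defined for $l\ge1$. They commute with $\mathrm d/\mathrm d\xi$, because every $M_k'$ lies in $\mathcal F_0$. Extend them coefficientwise to $\mathcal G((\eps))$ and apply them to the equation. This shows that every $\partial F/\partial M_l=\eps^{l+1}H_l(X)$ solves the linear equation
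\[
\sum_{i=0}^r\frac{\partial P}{\partial Z_i}(F,\ldots,F^{(r)})\,y^{(i)}=0,
\]
which is nonzero by minimality. Hence $H_1(X),\ldots,H_{r+1}(X)$ are linearly dependent over $\C((\eps))$. They are power series in $\eps\xi$ with rational coefficients, so they are dependent over $\C$.

The operator defining $H_l$ has order exactly $l$. Thus $H$ satisfies a nonzero linear differential equation with constant coefficients, and so $\hat\eta$ is a rational function. The rational functions $\eta_{n+1}/\eta_n$ and $\hat\eta(N+2)/\hat\eta(N)$ have the same expansion at infinity. Therefore $\eta_n/\hat\eta(2n+\frac12)$ is constant for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $h_n=c^nR(n)/(2n)!$ for large $n$, then $\sum h_na_nz^n$ is D-algebraic by Theorem~\ref{thm:columns}. Conversely, suppose that $\sum h_nw_nz^n$ is D-algebraic. Proposition~\ref{prop:nonzero} gives $s=0$, and Proposition~\ref{prop:reduce} gives $w=a$ and $\sigma\in\Z$. By Proposition~\ref{prop:integer}, we have $h_n=(\kappa/2)^nR(n)/(2n)!$ for large $n$, with $R$ a rational function. Since $R$ takes rational values at all large integers, it belongs to $\Q(n)$.
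\end{proof}

\end{document}
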